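\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ro}{Ro}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Minimal Peano continua]{Minimal Peano Continua with Prescribed Homeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact metric space is minimal if it carries a continuous map all of whose forward orbits are dense. Boro\'nski, \v Cin\v c and Fory\'s-Krawiec constructed minimal continua with trivial homeomorphism group. They asked which other groups occur, and when the continuum can be locally connected. We show that every Polish group without arcs is the homeomorphism group of a Peano continuum that admits minimal maps of all entropies in $[0,\infty]$. For non-archimedean Polish groups, and so for all countable groups, we also obtain one-dimensional Peano continua with a minimal map of any given entropy. This answers the question completely for locally compact and for finite-dimensional Polish groups. Finally, we show that the unrestricted question contains the classification of minimal closed manifolds.
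\end{abstract}

\maketitle

\section{Introduction}
A continuous self-map of a compact metric space $X$ is \emph{minimal} when all of its forward orbits are dense, and $X$ is a \emph{minimal space} when it carries such a map. Minimal maps need not be invertible, even on the torus \cite{KST}, but they are always injective on a dense set of points. It is therefore natural to ask how much the minimality of $X$ says about its homeomorphism group $\HH(X)$.

Downarowicz, Snoha and Tywoniuk \cite{DST} found continua for which $\HH(X)$ is generated by one minimal homeomorphism, and related spaces were constructed by Boro\'nski, Clark and Oprocha \cite{BCO}. Boro\'nski, \v Cin\v c and Fory\'s-Krawiec \cite[Theorem 4.1]{BCF} then obtained uncountably many minimal continua with trivial $\HH(X)$, among which every finite entropy is attained. These examples come from suspensions of Cantor systems and are not locally connected. Question 1.1 of \cite{BCF} asks which groups are homeomorphism groups of minimal continua, and when the continuum can be taken decomposable or locally connected. Without minimality such problems are classical. De Groot and Wille \cite{dGW} realized all countable groups by Peano curves, and Gartside and Glyn \cite{GG} realized all metrizable profinite groups by continua. Akin and Rautio \cite{AR} realized finitely generated groups by continua on which every homeomorphism is chain transitive.

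Our main result, proved in Section \ref{sec:arcless}, replaces the trivial group in \cite{BCF} by any Polish group without arcs. The spaces are locally connected, hence decomposable, and each of them carries all entropies. We write $\cong$ for isomorphism of topological groups.

\medskip\noindent
{\bfseries Theorem \ref{thm:main}. }{\it Let $G$ be a Polish group that contains no arc. There are $2^{\aleph_0}$ pairwise nonhomeomorphic Peano continua $X$ such that $\HH(X)\cong G$ and, for every $r\in[0,\infty]$, $X$ admits a minimal map with topological entropy $r$.}

\medskip\noindent
These continua are infinite-dimensional. In Section \ref{sec:curves} a different construction gives dimension one for all non-archimedean groups. This class contains the countable groups, the metrizable profinite groups and the infinite symmetric group.

\medskip\noindent
{\bfseries Theorem \ref{thm:curves}. }{\it Let $G$ be a non-archimedean Polish group and $r\in[0,\infty]$. There are $2^{\aleph_0}$ pairwise nonhomeomorphic Peano curves $X$ such that $\HH(X)\cong G$ and $X$ admits a minimal map with topological entropy $r$.}

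\medskip\noindent
Section \ref{sec:arcs} concerns the hypothesis on arcs. Together with theorems of Keesling and of Gleason and Palais, Theorem \ref{thm:main} gives a complete answer in two classes of groups.

\medskip\noindent
{\bfseries Theorem \ref{thm:iff}. }{\it For a Polish group $G$ that is locally compact or finite-dimensional, the following are equivalent: {\rm(i)} $G\cong\HH(X)$ for a compact metric space $X$; {\rm(ii)} $G\cong\HH(X)$ for a minimal Peano continuum $X$; {\rm(iii)} $G$ contains no arc.}

\medskip\noindent
One might hope that (i) implies (ii) for every group. This is false, and a full answer to the question of \cite{BCF} would have to decide which closed manifolds are minimal.

\medskip\noindent
{\bfseries Theorem \ref{thm:manifold}. }{\it Let $N$ be a closed connected manifold of positive dimension. Then $\HH(N)$ is isomorphic, as an abstract group, to the homeomorphism group of a minimal continuum if and only if $N$ is minimal. In particular, $\HH(\mathbb S^2)$ does not occur.}

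\medskip
In both constructions we start with an action of $G$ and an unrelated minimal homeomorphism of the same space, and we insert topologically recognizable markers in a $G$-invariant way. Along the backward orbits of the markers we insert fibers that map onto the markers but are invisible to the invariants that detect them. Along the forward orbits we insert nothing. The use of half-orbits to obtain noninvertible minimal maps comes from \cite{KST} and \cite{BCF}. The blow-up of a torus orbit to circles is due to Aarts and Oversteegen \cite{AO}, and rigidity through a dense family of distinguishable markers goes back to \cite{dGW}.

Our minimal maps are noninvertible, and our examples have no nontrivial isotopies. The following questions are therefore left open.
\begin{que}
Is every countable group with an element of infinite order the homeomorphism group of a continuum with a minimal homeomorphism? Is every Polish group without nontrivial one-parameter subgroups the homeomorphism group of a minimal continuum?
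\end{que}

\section{Preliminaries}

\subsection{Basic notions and definitions}
Maps are continuous. A \emph{continuum} is a nondegenerate compact connected metrizable space. It is a \emph{Peano continuum} if it is locally connected, and a \emph{Peano curve} if it is also one-dimensional. A surjection between compacta is \emph{monotone} if its fibers are connected; preimages of connected sets are then connected.

For a point $x$ of a Peano continuum, let $\ord(x)$ be the supremum of the number of components of $O\setminus\{x\}$ over all connected open $O\ni x$. This number does not decrease when $O$ shrinks, so $\ord(x)$ can be computed along any base of such sets. We call $x$ a \emph{local cut point} if $\ord(x)>1$.

For compact metric $X$, the group $\HH(X)$ is Polish in the topology of uniform convergence. A Polish group is \emph{non-archimedean} if its open subgroups form a base at the identity $e$. We use three standard facts \cite{Gao}. A Polish subgroup of a Polish group is closed. A continuous bijective homomorphism of Polish groups is a homeomorphism. If $d$ is a compatible left-invariant metric on a Polish group and both $(g_i)$ and $(g_i^{-1})$ are $d$-Cauchy, then $(g_i)$ converges. Note also that a map from a path connected space to a Polish group without arcs is constant.

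\subsection{Minimal maps from blow-ups}
Let $E$ be a Peano continuum and $\Lambda\subset E$ a closed set. A \emph{blow-up of $E$ along $\Lambda$} is a monotone map of a Peano continuum onto $E$ such that the preimage of $\Lambda$ is nowhere dense and the fibers over $E\setminus\Lambda$ are singletons.

Let $b_c:E_c\to E$, $c\in C$, be countably many blow-ups along pairwise disjoint sets $\Lambda_c$. For $C'\subset C$ put
$$E_{C'}=\Big\{(y,(x_c))\in E\times\prod_{c\in C'}E_c:\ b_c(x_c)=y\text{ for all }c\in C'\Big\}.$$
We call $E_C$, with its projection $b:E_C\to E$, the \emph{joint blow-up}. It is the inverse limit of the spaces $E_{C'}$ with $C'$ finite. The fiber of $b$ over $y\in\Lambda_c$ is a copy of $b_c^{-1}(y)$, and all other fibers are singletons.

\begin{lem}\label{lem:blow}
\begin{enumerate}
\item[(a)] $E_C$ is a Peano continuum, and $b^{-1}(E\setminus\bigcup_c\Lambda_c)$ is dense in it. Hence every nonempty open subset of $E_C$ contains the preimage of a nonempty open subset of $E$.
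\item[(b)] For $x\in E_C$ we have $\ord(x)=\ord(x_c)$ if $b(x)\in\Lambda_c$, and $\ord(x)=\ord(b(x))$ if $b(x)$ lies in no $\Lambda_c$.
\item[(c)] Let $S$ be a minimal homeomorphism of $E$ whose orbits meet each $\Lambda_c$ at most once. Suppose that for each $c\in C$ there are $c'\in C$ and a map $S_c:E_{c'}\to E_c$ with $b_c S_c=S b_{c'}$. Then $S$ lifts to a minimal map of $E_C$ with the same entropy.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $C'$ be finite and nonempty. For $c\in C'$, the space $E_{C'}$ coincides with $E_c$ over the open set $E\setminus\bigcup\{\Lambda_a:a\in C',a\ne c\}$, and these open sets cover $E$. So $E_{C'}$ is locally connected and the preimage of $\Lambda_c$ is nowhere dense in it. The maps $b$ and $\pi_{C'}:E_C\to E_{C'}$ are monotone surjections. Thus $E_C$ is connected, and the sets $\pi_{C'}^{-1}(O)$ with $O$ open and connected form a base of connected sets. Each $b^{-1}(\Lambda_c)$ is nowhere dense, so Baire's theorem gives the density. The last assertion follows because $b$ is closed.

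(b) Take $C'=\{c\}$ in the first case and $C'=\emptyset$ in the second. Then $\{x\}$ is a fiber of $\pi_{C'}$. So the sets $\pi_{C'}^{-1}(O)$, with $O\ni\pi_{C'}(x)$ open and connected, form a base at $x$. By monotonicity, $\pi_{C'}^{-1}(O)\setminus\{x\}$ has as many components as $O\setminus\{\pi_{C'}(x)\}$.

(c) Put $f(y,(x_c))=(Sy,(S_c(x_{c'})))$. A nonempty closed set that $f$ maps into itself projects onto $E$. It therefore contains all one-point fibers, and equals $E_C$ by (a). So $f$ is minimal. The points of a fiber over $\Lambda_c$ differ only in the coordinate $c$, and an orbit of $S$ visits $\Lambda_c$ at most once. Hence $\diam f^n(b^{-1}(y))\to0$ for every $y$, and $f$ has zero entropy on each fiber. By Bowen's inequality $h_{top}(f)\le h_{top}(S)+\sup_y h_{top}(f,b^{-1}(y))$ \cite[Theorem 17]{Bow}, the entropies agree.
\end{proof}

\subsection{Minimal homeomorphisms with prescribed entropy}
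Fix rotations $R_0$ and $R$ of $\T$ such that $R_0\times R$ is minimal. Let $Q$ be a Hilbert cube.

\begin{lem}\label{lem:entropy}
For every $r\in[0,\infty]$ there are a minimal homeomorphism $S$ of $\T$ and a minimal homeomorphism $F$ of $Q\times\T\times\T$, both with entropy $r$, such that $F$ acts on the last coordinate as $R$.
\end{lem}
\begin{proof}
Let $\sigma$ be a homeomorphism of the Cantor set with entropy $r$ and with a fixed point. B\'eguin, Crovisier and Le Roux \cite[Section 1.3]{BCL} proved that there is a minimal homeomorphism $S$ of $\T$ which is measurably conjugate to $R_0\times\sigma$ after discarding sets that are null for all invariant probability measures. By the variational principle, $S$ has entropy $r$. Because $\sigma$ has a fixed point, $S$ has an invariant measure for which it is isomorphic to $R_0$.

Suppose that $S\times R$ has a proper minimal subset $A$. The translations of the second coordinate that preserve $A$ form a proper closed subgroup $J$, and the fibers of $A$ over the first coordinate are cosets of $J$. A nontrivial character that is trivial on $J$ then defines a continuous eigenfunction of $S$ of modulus one. Its eigenvalue is a nontrivial eigenvalue of both $R$ and $R_0$, which is impossible. So $S\times R$ is minimal.

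Let $\mathcal S$ be the closure in $\HH(Q\times\T\times\T)$ of the set of conjugates of $\id\times S\times R$ by homeomorphisms that fix the last two coordinates. Glasner and Weiss \cite[Theorem 1]{GW} proved that minimal homeomorphisms are residual in such a closure whenever the base is an infinite minimal system and the homeomorphism group of the fiber is path connected and acts minimally. This applies, since $\HH(Q)$ is transitive \cite{vM} and path connected \cite{Wong}.

All members of $\mathcal S$ extend $S\times R$, so they have entropy at least $r$. For a finite open cover $\mathcal U$, the least size of a subcover of $\bigvee_{i<n}F^{-i}\mathcal U$ is upper semicontinuous in $F$. Hence so is $h_{top}(F,\mathcal U)$, which is an infimum over $n$. Using a sequence of covers with mesh tending to $0$, we see that $\{F\in\mathcal S:h_{top}(F)\le r\}$ is a $G_\delta$ set. It contains the conjugates, so it is dense. A generic $F\in\mathcal S$ is as required.
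\end{proof}

\subsection{The Menger curve}
We use Anderson's results \cite{And}; see also \cite{MOT}. Every Peano curve with no local cut points and no nonempty planar open subset is homeomorphic to the Menger curve. This curve is homogeneous. It is also \emph{strongly locally homogeneous}: for each neighborhood $O$ of a point $x$, the homeomorphisms supported in $O$ move $x$ to all sufficiently close points.

In a chart of a surface, a point can be blown up to the circle of directions at it, which creates a \emph{hole}. Identifying opposite directions gives a second blow-up, which creates a \emph{cross-cap}.

\begin{lem}\label{lem:menger}
Let $E$ be a Peano continuum without local cut points, and let $\Sigma\subset E$ be a dense open subset which is a surface, with $\dim(E\setminus\Sigma)\le1$. Let $C_1,C_2$ be disjoint countable dense subsets of $\Sigma$, and $C=C_1\cup C_2$. The joint blow-up $E_C$ with holes at $C_1$ and cross-caps at $C_2$, in arbitrary charts, is a Menger curve.
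\end{lem}
\begin{proof}
By Lemma \ref{lem:blow}, $E_C$ is a Peano continuum without local cut points, and each of its nonempty open subsets contains $b^{-1}(O)$ for a nonempty open $O\subset\Sigma$. For $c\in C_2\cap O$, the set $b_c^{-1}(O)$ contains a M\"obius band, and hence the graph $K_{3,3}$. A small perturbation moves this graph off the countable set $b_c^{-1}(C\setminus\{c\})$. It then lifts homeomorphically to $b^{-1}(O)$, which is therefore not planar.

By the countable sum theorem, it remains to show that $\dim b^{-1}(A)\le1$ for compact $A\subset\Sigma$. Given $\varepsilon>0$, choose a finite $C'$ such that the fibers of $\pi_{C'}$ have diameter less than $\varepsilon$. The part of $E_{C'}$ over $\Sigma$ is a surface with boundary. Triangulate it. In the interior of each of the finitely many triangles that meet the preimage of $A$, blow up one further point of $C_1$. These triangles become annuli, which retract onto the boundaries of the triangles. This gives a map from $b^{-1}(A)$ to a graph. If the triangles are small enough, it is so close to $\pi_{C'}$ that its fibers have diameter less than $\varepsilon$.
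\end{proof}

\begin{lem}\label{lem:menger2}
The Menger curve $M$ has minimal homeomorphisms of every entropy $r\in[0,\infty]$. At each point $c\in M$ it has a blow-up $M_c\to M$ such that $M_c$ is a Menger curve and the fiber over $c$ is a circle.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:menger} to $\T$, with $C_1,C_2$ two full orbits of the homeomorphism $S$ of Lemma \ref{lem:entropy}, and with charts transported along these orbits by $S$. Both $S$ and $S^{-1}$ lift, and Lemma \ref{lem:blow}(c) gives the first assertion. Adding one more point to $C_1$ gives the second at one point of $M$, and so at every point by homogeneity.
\end{proof}

\section{Minimal Peano continua for groups without arcs}\label{sec:arcless}

\begin{thm}\label{thm:main}
Let $G$ be a Polish group that contains no arc. There are $2^{\aleph_0}$ pairwise nonhomeomorphic Peano continua $X$ such that $\HH(X)\cong G$ and, for every $r\in[0,\infty]$, $X$ admits a minimal map with topological entropy $r$.
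\end{thm}
\begin{proof}
We first find an action of $G$ that is determined by its closed invariant sets. Let $d\le1$ be a compatible left-invariant metric on $G$. Let $L$ be the space of $1$-Lipschitz functions $G\to[0,1]$ with pointwise convergence. It is compact, convex and metrizable, and the usual translation action $(g\varphi)(x)=\varphi(g^{-1}x)$ is jointly continuous. For a nonempty finite $\Phi\subset G$ put $\delta_\Phi=d(\cdot,\Phi)\in L$. Then $g\delta_\Phi=\delta_{g\Phi}$, the map $g\mapsto\delta_g$ embeds $G$ in $L$, and every neighborhood of $0\in L$ contains some $\delta_\Phi$.

By Keller's theorem \cite{vM}, $Q=\prod_{m\ge1}L$ is a Hilbert cube. Let $G$ act diagonally on $Q$, and on $Y=Q\times\T$ through the first factor. As $g\mapsto\delta_g$ is an embedding, $G$ is a topological subgroup of $\HH(Q)$ and of $\HH(Y)$. Being Polish, it is closed in both.

\begin{clm}\label{clm:invariant}
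If $h\in\HH(Y)$ and $h(A)=A$ for every closed $G$-invariant $A\subset Y$, then $h\in G$.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:invariant}]
It suffices to prove the same statement for $Q$. Indeed, $h$ then acts on each $Q\times\{u\}$ as some $g_u\in G$, and the map $u\mapsto g_u$ is continuous, hence constant.

So let $h\in\HH(Q)$ preserve all closed invariant sets. One of these is $\{z:z_m=0\}$. By compactness there is a finite set $\Phi_m\subset G$ such that
\begin{equation}\label{eq:small}
h(z)_m(e)<1/m\quad\text{whenever }z_m=\delta_{\Phi_m}.
\end{equation}
For $n\ge1$ consider the convex set
$$Q_n=\{z\in Q:\ z_{n+1}=\delta_e,\ z_m=\delta_{\Phi_m}\text{ for all }m>n+1\}.$$
Let $z\in Q_n$. Since $h(z)\in\overline{Gz}$, there are $g_i\in G$ with $g_iz\to h(z)$. For each $m>n+1$, \eqref{eq:small} gives $d(g_i^{-1},\Phi_m)<1/m$ for all large $i$. After passing to a subsequence, $(g_i^{-1})$ is therefore $d$-Cauchy.

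Next, $z$ lies in none of the closed invariant sets $\{z':z'_{n+1}\ge\varepsilon\}$, $\varepsilon>0$, so neither does $h(z)$. Thus the function $h(z)_{n+1}=\lim\delta_{g_i}$ has infimum $0$. For each $\varepsilon>0$ there is then $x\in G$ with $d(g_i,x)<\varepsilon$ for all large $i$, so $(g_i)$ is also $d$-Cauchy. Hence $g_i$ converges to some $g(z)\in G$, and $h(z)=g(z)z$.

The formula $\delta_{g(z)}=h(z)_{n+1}$ shows that $g(z)$ is continuous on $Q_n$, so it is a constant $\gamma_n$. For $z\in Q$, let $z^{(n)}\in Q_n$ have the same first $n$ coordinates as $z$. Then $\gamma_nz$ and $h(z^{(n)})=\gamma_nz^{(n)}$ have the same first $n$ coordinates. Also $h(z^{(n)})\to h(z)$ uniformly in $z$. So $\gamma_n\to h$ uniformly, and $h\in G$.
\end{proof}

We now construct $X$. Let $\mathcal A$ consist of $Y$ and the nonempty sets $Y\setminus GO$, where $O$ runs over a countable base of $Y$. Every nonempty closed invariant subset of $Y$ is an intersection of members of $\mathcal A$. Let $\Pi$ be an infinite set of primes. For $p\in\Pi$ choose $A_p\in\mathcal A$ and $c_p\in\T$ so that the points $c_p$ lie on distinct $R$-orbits and $\{c_p:A_p=A\}$ is dense for each $A\in\mathcal A$. Put
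$$C=\{R^{-j}c_p:\ p\in\Pi,\ j\ge0\},\qquad\Omega=\T\setminus C,\qquad E=Y\times\T.$$

Let $B_p$ be a circle with a disk attached by a map of degree $p$. Let $P_p$ be the union of a null sequence of copies of $B_p$ that meet at a single point $o_p$. This is a Peano continuum. By the continuity of \v Cech cohomology, it is acyclic over $\Z/q$ for every prime $q\ne p$.

Blow up $0\in\T$ to a hole and fold the new circle onto an arc $I$. Composing with translations gives blow-ups $\T_c\to\T$ with fiber $I$ over $c$, and $R$ lifts to homeomorphisms $\T_c\to\T_{Rc}$. If $c\in C$ is not one of the $c_p$, put $E_c=Y\times\T_c$. For $c=c_p$ choose a surjective map $\varphi_p:I\to P_p$ and form the adjunction space
$$E_{c_p}=(Y\times\T_{c_p})\cup_{\id\times\varphi_p}(A_p\times P_p),$$
in which the closed set $A_p\times I$ is replaced by its quotient $A_p\times P_p$. Each $E_c$ is a blow-up of $E$ along $Y\times\{c\}$. Let $b:X\to E$ be the joint blow-up. Then $X$ is a Peano continuum. The fibers of $b$ over $A_p\times\{c_p\}$ are copies of $P_p$, and the remaining fibers are arcs or points. Since the sets $A_p$ are invariant, the action of $G$ on the factor $Y$ of $E$ lifts to each $E_c$, and so to $X$.

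Given $r$, let $F(y,\theta)=(\alpha(y,\theta),R\theta)$ be the minimal homeomorphism of $E$ from Lemma \ref{lem:entropy}. For $c\in C$, the point $R^{-1}c$ lies in $C$ and is not one of the $c_p$. So $F$ lifts to
$$E_{R^{-1}c}=Y\times\T_{R^{-1}c}\longrightarrow Y\times\T_c\longrightarrow E_c.$$
By Lemma \ref{lem:blow}(c), $X$ has a minimal map with entropy $r$. Note that $X$ does not depend on $r$.

For a prime $p$, let $W_p$ be the set of points of $X$ that have no compact neighborhood $N$ with $\check H^1(N;\Z/p)=0$.

\begin{clm}\label{clm:markers}
If $p\in\Pi$ then $b(W_p)=A_p\times\{c_p\}$. Otherwise $W_p=\emptyset$.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:markers}]
All coefficients are in $\Z/p$. Suppose that $p\notin\Pi$ or $b(x)\notin A_p\times\{c_p\}$. Then $b(x)$ has a compact contractible neighborhood over which all fibers of $b$ are acyclic. Its preimage is acyclic by the Vietoris--Begle theorem, so $x\notin W_p$.

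Conversely, let $y\in A_p$ and let $x$ be the point $o_p$ of the fiber over $(y,c_p)$. A compact neighborhood $N$ of $x$ contains one of the copies $B$ of $B_p$ in this fiber. Pull a nonzero class in $H^1(B)$ back to $\xi\in\check H^1(A_p\times P_p)$, using the projection to $P_p$ and the retraction $P_p\to B$. The pullback of $\xi$ to $A_p\times I$ vanishes, because it comes from $I$. The quotient map
$$(Y\times\T_{c_p},A_p\times I)\to(E_{c_p},A_p\times P_p)$$
is a relative homeomorphism of compact pairs, so it induces an isomorphism in relative \v Cech cohomology. By naturality the coboundary of $\xi$ is zero, and $\xi$ extends to $E_{c_p}$. Pulling the extension back to $X$, we get a class that is nonzero on $B$, and hence on $N$. Thus $x\in W_p$.
\end{proof}

The claim shows that $\Pi$ is a topological invariant of $X$, so we have $2^{\aleph_0}$ distinct spaces. It remains to compute $\HH(X)$.

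Identify $b^{-1}(Y\times\Omega)$ with $Y\times\Omega$ by means of $b$. This set is dense in $X$. For $A\in\mathcal A$ let $X_A$ be the closure of $\bigcup\{W_p:A_p=A\}$. By Claim \ref{clm:markers} we have $b(X_A)=A\times\T$, and therefore
\begin{equation}\label{eq:XA}
X_A\cap(Y\times\Omega)=A\times\Omega.
\end{equation}
In particular $X_Y=X$.

Let $h\in\HH(X)$. It preserves every $W_p$, and hence every $X_A$. Let $\tau:X\to\T$ be the last coordinate of $b$. Since $\tau$ is constant on each $W_p$ and the union of the $W_p$ is dense, $\tau h=\tau$. So on $Y\times\Omega$ we have $h(y,\theta)=(h_\theta(y),\theta)$, where $\theta\mapsto h_\theta\in\HH(Y)$ is continuous. By \eqref{eq:XA}, $h_\theta$ preserves every member of $\mathcal A$, and so $h_\theta\in G$ by Claim \ref{clm:invariant}. The complement $\Omega$ of a countable set in $\T$ is path connected. Hence $h_\theta$ is a constant $g\in G$, and $h=g$ by density.

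For any $\theta\in\Omega$, the map $h\mapsto h_\theta$ is thus a continuous bijective homomorphism $\HH(X)\to G$. It follows that $\HH(X)\cong G$.
\end{proof}

\section{Minimal Peano curves for non-archimedean groups}\label{sec:curves}
In dimension one there is no product structure to keep the group action and the dynamics apart. We put them in general position instead.

\begin{thm}\label{thm:curves}
Let $G$ be a non-archimedean Polish group and $r\in[0,\infty]$. There are $2^{\aleph_0}$ pairwise nonhomeomorphic Peano curves $X$ such that $\HH(X)\cong G$ and $X$ admits a minimal map with topological entropy $r$.
\end{thm}
\begin{proof}
Let $U_1\supset U_2\supset\cdots$ be open subgroups that form a base at $e$. The action on the countable set $V=\bigsqcup_nG/U_n$ makes $G$ a closed subgroup of $\Sym(V)$.

\begin{clm}\label{clm:pairs}
If $\sigma\in\Sym(V)$ preserves every $G$-orbit in $V\times V$, then $\sigma\in G$.
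\end{clm}
\begin{proof}[Proof of Claim \ref{clm:pairs}]
Let $u_n$ be the trivial coset in $G/U_n$, and choose $g_n\in G$ with $\sigma u_n=g_nu_n$. Fix $v\in V$. For large $n$, the group $U_n$ fixes $v$. Some $g\in G$ agrees with $\sigma$ on $u_n$ and $v$. Then $g\in g_nU_n$, so $\sigma v=g_nv$. Hence $g_n\to\sigma$.
\end{proof}

Let $K=\bigcup_{v\in V}[0,1]e_v\subset[0,1]^V$ be the union of the coordinate segments. Then $K\times K$ is a Peano continuum without local cut points, on which $G$ acts diagonally. Put
$$\Sigma_{vw}=\{(se_v,te_w):0<s,t\le1\},\qquad\Sigma=\bigcup_{v,w\in V}\Sigma_{vw}.$$
The sets $\Sigma_{vw}$ are open, connected and pairwise disjoint, and $\Sigma$ is dense. Apply Lemma \ref{lem:menger} to the surface given by $0<s,t<1$, using the same points and charts in the coordinates $(s,t)$ of every square. We obtain a Menger curve $M$ on which $G$ acts by homeomorphisms, and an equivariant monotone map $q:M\to K\times K$. An element of $G$ that fixes $v$ and $w$ is the identity on $q^{-1}(\Sigma_{vw})$, and any other element moves this set off itself. Consequently:
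\begin{itemize}
\item[$(*)$] each point $c$ of the dense open set $q^{-1}(\Sigma)$ has a countable nowhere dense $G$-orbit, and every $g\in G$ that fixes $c$ is the identity near $c$.
\end{itemize}

\begin{clm}\label{clm:forest}
There are a minimal homeomorphism $S$ of $M$ with entropy $r$, a countable set $D\subset q^{-1}(\Sigma)$ with $GD=S(D)=D$, and a function $\ell:D\to\Z$ with dense level sets, such that:
\begin{enumerate}
\item[(i)] $\ell(gc)=\ell(c)$ and $\ell(Sc)=\ell(c)+1$ for all $c\in D$ and $g\in G$;
\item[(ii)] the following bipartite multigraph is a forest: its vertices are the $G$-orbits and the full $S$-orbits in $D$, and each $c\in D$ is an edge joining its two orbits.
\end{enumerate}
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:forest}]
By $(*)$ we can choose a countable invariant set $D\subset q^{-1}(\Sigma)$ and a $G$-invariant function $\ell:D\to\Z$ with dense level sets. Let $S_0$ be a minimal homeomorphism of $M$ with entropy $r$. Choose a dense sequence $(x_i)$ of points on distinct $S_0$-orbits, let $D'$ be the union of these orbits, and put $\ell'(S_0^nx_i)=n$. The level sets of $\ell$ remain dense when finitely many $G$-orbits are removed. The same holds for $\ell'$ and $S_0$-orbits.

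We adapt Bennett's back-and-forth argument \cite{Ben}. At stage $n$ we have $k_n\in\HH(M)$ and finitely many \emph{matched} pairs $(c',k_n(c'))\in D'\times D$. Fix enumerations of $D$ and $D'$.

At odd stages take the first unmatched $c'\in D'$. Choose $c\in D$ close to $k_n(c')$, with $\ell(c)=\ell'(c')$, in a $G$-orbit containing no matched point. At even stages take the first unmatched $c\in D$. Choose $c'\in D'$ close to $k_n^{-1}(c)$, with $\ell'(c')=\ell(c)$, in an $S_0$-orbit containing no matched point. In both cases strong local homogeneity gives a homeomorphism $h_n$ that sends $k_n(c')$ to $c$ and whose support is as small as we wish and misses the matched points of $D$. Put $k_{n+1}=h_nk_n$ and match $c'$ with $c$.

If the supports are chosen small enough at each stage, then $k_n$ converges to a homeomorphism $k$, by the inductive convergence criterion \cite{vM}. We have $k(D')=D$ and $\ell k=\ell'$, so $S=kS_0k^{-1}$ satisfies (i). Each edge, when it is matched, has an endpoint that belongs to no earlier edge. The last matched edge of a cycle could not have this property, which proves (ii).
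\end{proof}

\begin{clm}\label{clm:lift}
There are blow-ups $b_c:M_c\to M$, $c\in D$, as in Lemma \ref{lem:menger2}, such that every $u\in G\cup\{S\}$ lifts to a homeomorphism $M_c\to M_{uc}$ for every $c\in D$.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:lift}]
In each tree of the forest choose a root edge, and a blow-up at that point of $M$. For a vertex $\mathcal O$, let $c_{\mathcal O}$ be the edge at $\mathcal O$ nearest to the root. Every edge $c$ other than the root has exactly one endpoint $\mathcal O$ with $c\ne c_{\mathcal O}$. Choose $a$ with $a(c_{\mathcal O})=c$, in $G$ or in $\langle S\rangle$ according to the type of $\mathcal O$, and put $b_c=a\circ b_{c_{\mathcal O}}$. This defines all $b_c$ by induction on the distance from the root.

Let $u\in G$, $c\in D$ and $\mathcal O=Gc$. Let $a,a'\in G$ be the chosen elements that take $c_{\mathcal O}$ to $c$ and $uc$, where the identity is used for $c_{\mathcal O}$ itself. They lift by construction. The element $(a')^{-1}ua$ fixes $c_{\mathcal O}$, so by $(*)$ it is the identity near that point and lifts to $M_{c_{\mathcal O}}$. Hence $u$ lifts. For $u=S$ the same argument applies to the $S$-orbit of $c$; here $(a')^{-1}ua=\id$ because $S$ has no periodic points.
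\end{proof}

These lifts are unique, since they are determined on a dense set. Enumerate the $G$-orbits in $\ell^{-1}(0)$ as $\mathcal O_1,\mathcal O_2,\dots$; there are infinitely many, because each is nowhere dense. Fix distinct integers $n_1,n_2,\ldots\ge2$. For one $c\in\mathcal O_j$ choose $n_j$ points on the circle $b_c^{-1}(c)$, and transport them by $G$ to the other points of $\mathcal O_j$. By $(*)$ this is well defined. For $c\in\mathcal O_j$, let $E_c$ be $M_c$ with these $n_j$ points identified to one. The resulting point has order $n_j$, and it is the only local cut point of $E_c$. For $\ell(c)<0$ put $E_c=M_c$.

Let $b:X\to M$ be the joint blow-up of the spaces $E_c$ with $\ell(c)\le0$. Each finite stage is the union of a copy of an open subset of $M$ and finitely many graphs, so it is one-dimensional. Hence $X$ is a Peano curve. By Claim \ref{clm:lift}, the action of $G$ lifts to $X$. If $\ell(c)\le0$ then $\ell(S^{-1}c)<0$, so $S$ lifts to
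$$E_{S^{-1}c}=M_{S^{-1}c}\longrightarrow M_c\longrightarrow E_c.$$
By Lemma \ref{lem:blow}(c), $X$ has a minimal map with entropy $r$.

By parts (a) and (b) of the same lemma, the local cut points of $X$ are dense, their orders are the numbers $n_j$, and those of order $n_j$ form a single $G$-orbit. Varying the set $\{n_j\}$ gives $2^{\aleph_0}$ distinct spaces.

Now let $h\in\HH(X)$. Since $h$ preserves orders,
\begin{equation}\label{eq:cut}
h(x)\in Gx\quad\text{for every local cut point }x.
\end{equation}
The map $\rho=qb:X\to K\times K$ is monotone and has one-point fibers outside $\Sigma$. Define $\lambda:\rho^{-1}(\Sigma)\to(0,1]^2$ by $\lambda(x)=(s,t)$ when $\rho(x)=(se_v,te_w)$. It is continuous and $G$-invariant.

A point $x$ lies outside $\rho^{-1}(\Sigma)$ if and only if it is a limit of local cut points at which the smaller coordinate of $\lambda$ tends to $0$. Indeed, continuity of $\lambda$ excludes this on the open set $\rho^{-1}(\Sigma)$. If $\rho(x)\notin\Sigma$, then the preimages of neighborhoods of $\rho(x)$ form a base at $x$, and each of them meets the open set $\{\min\lambda<\varepsilon\}$ for every $\varepsilon>0$.

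By \eqref{eq:cut} it follows that $h$ preserves $\rho^{-1}(\Sigma)$ and that $\lambda h=\lambda$. So $h$ permutes the components $X_{vw}=\rho^{-1}(\Sigma_{vw})$ of this set. If $h(X_{vw})=X_{v'w'}$, then $h$ maps the fiber over $(se_v,te_w)$ into the fiber over $(se_{v'},te_{w'})$. Let $a_v$ be the unique point over $(e_v,0)$. Taking $s=1$ and $t\to0$ gives $h(a_v)=a_{v'}$. Thus $v'=\sigma v$ depends only on $v$, and similarly $w'=\sigma'w$ depends only on $w$. Both $\sigma$ and $\sigma'$ are permutations of $V$.

Applying \eqref{eq:cut} in $X_{vw}$ gives $(\sigma v,\sigma'w)\in G(v,w)$. The case $v=w$ shows that $\sigma=\sigma'$, and then $\sigma\in G$ by Claim \ref{clm:pairs}. The homeomorphism $\sigma^{-1}h$ preserves each fiber of $\rho$ over $\Sigma$. By Lemma \ref{lem:blow}(a), applied to $b$ and $q$, every nonempty open subset of $X$ contains such a fiber. So $\sigma^{-1}h$ moves no nonempty open set off itself, and $h=\sigma$.

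Finally, the bijective homomorphism $h\mapsto\sigma$ from $\HH(X)$ to $G$ is continuous, because $\{a_v:v\in V\}$ is discrete. Hence $\HH(X)\cong G$.
\end{proof}

\section{On groups that contain arcs}\label{sec:arcs}
Both obstructions in this section come from the classical fact that a flow can be localized by changing its speed; compare \cite{Kee}.

\begin{lem}\label{lem:flow}
Let $(\phi_t)$ be a flow on a compact metric space $X$, and let $O$ be an open set containing a point $x$ that the flow does not fix. Then $\HH(X)$ contains an arc of homeomorphisms equal to the identity outside $O$.
\end{lem}
\begin{proof}
Choose a map $u:X\to[0,1]$ with $u(x)>0$, and $\delta>0$, such that $\phi_t(\operatorname{supp}u)\subset O$ for $|t|\le\delta$. The function $v(y)=\int_0^\delta u(\phi_sy)\,ds$ vanishes outside $O$, is positive at $x$, and satisfies $|v(\phi_ty)-v(y)|\le2|t|$. For $0\le a\le1/4$ put $h_a(y)=\phi_{av(y)}(y)$. The preimages of $y$ under $h_a$ are the points $\phi_{-s}y$ with $s=av(\phi_{-s}y)$, and this equation has exactly one solution by the contraction principle. So $(h_a)$ is a path in $\HH(X)$. It is nonconstant at $x$, so its image contains an arc.
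\end{proof}

\begin{thm}\label{thm:iff}
For a Polish group $G$ that is locally compact or finite-dimensional, the following are equivalent: {\rm(i)} $G\cong\HH(X)$ for a compact metric space $X$; {\rm(ii)} $G\cong\HH(X)$ for a minimal Peano continuum $X$; {\rm(iii)} $G$ contains no arc.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} we only need (i)$\Rightarrow$(iii), which follows from known results. A locally compact group $\HH(X)$ is zero-dimensional \cite{Kee}. Suppose that $\HH(X)$ is finite-dimensional and contains an arc. By Gleason and Palais \cite{GP}, an arcwise connected finite-dimensional group is the image of a connected Lie group under a continuous bijective homomorphism. Applied to the arc component of the identity, this gives a nontrivial flow on $X$. Using Lemma \ref{lem:flow} in $n$ disjoint open sets, we embed $[0,1]^n$ in $\HH(X)$ for every $n$, a contradiction.
\end{proof}

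\begin{thm}\label{thm:manifold}
Let $N$ be a closed connected manifold of positive dimension. Then $\HH(N)$ is isomorphic, as an abstract group, to the homeomorphism group of a minimal continuum if and only if $N$ is minimal. In particular, $\HH(\mathbb S^2)$ does not occur.
\end{thm}
\begin{proof}
We show that every continuum $X$ with $\HH(X)$ isomorphic to $\HH(N)$ is homeomorphic to $N$. When $X$ is a manifold this is Whittaker's theorem \cite{Whi}. Every homomorphism from $\HH(N)$ to a separable group is continuous \cite{Mann}, so we may regard both groups as one Polish group $G$.

Let $U$ be the set of points of $X$ moved by some one-parameter subgroup of $G$. It is nonempty, open and invariant. Put $Y=\overline U$. An element that acts trivially on $Y$ commutes with all one-parameter subgroups. Considering flows supported in small balls of $N$, we see that it is trivial. So $G$ acts faithfully on $Y$. By Lemma \ref{lem:flow} this action is \emph{locally moving}, that is, every nonempty open set supports a nontrivial element. So is the action on $N$. For two faithful locally moving actions on Hausdorff spaces, Rubin's theorem \cite{Rub} gives an equivariant isomorphism $\Psi:\Ro(Y)\to\Ro(N)$ of the Boolean algebras of regular open sets.

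Consider the closed invariant set
$$\Gamma=\{(m,y)\in N\times Y:\ m\in\overline{\Psi(O)}\text{ whenever }y\in O\in\Ro(Y)\}.$$
It projects onto $Y$ by the finite intersection property. It projects onto $N$ by compactness of $Y$, because the $\Psi$-images of the members of a finite cover have dense union.

Suppose that $(m,y),(m,y')\in\Gamma$ with $y\ne y'$. Choose regular open neighborhoods $O,O'$ of $y,y'$ with disjoint closures. For all $g$ near the identity we have $gO\cap O'=\emptyset$, and so $g\Psi(O)\cap\Psi(O')=\emptyset$. But every small ball about $m$ meets both $\Psi(O)$ and $\Psi(O')$, and the homeomorphisms supported in the ball act transitively on it. This is a contradiction.

Hence $\Gamma$ is the graph of a continuous equivariant surjection $N\to Y$. It is nonconstant and $G$ is $2$-transitive on $N$, so it is a homeomorphism. Then $G$ is transitive on $Y$, so $U=Y$ is open and closed in $X$. Thus $X=Y$ is homeomorphic to $N$.

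The last assertion holds because every self-map of $\mathbb S^2$ has a periodic point.
\end{proof}

\end{document}
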